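\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Convex solutions of degenerate Hessian equations]
{A short proof of the second order estimates for convex solutions of
degenerate $k$-Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jiao and Wang proved the $C^{1,1}$ estimate for convex solutions of the
degenerate $k$-Hessian equation in a uniformly convex domain, with general
$C^{3,1}$ boundary values and $f^{1/(k-1)}\in C^{1,1}$. We give a short and
elementary proof. Their induction over several scales is replaced by one
application of the maximum principle to the derivative of the solution along an
inward affine vector field.
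\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^n$ be a bounded domain and let $2\le k\le n$. We
study a priori estimates for the Dirichlet problem
\begin{equation}
\label{eq}
\left\{\begin{aligned}
\sigma_k(D^2u)&=f &&\mbox{in }\Omega,\\
u&=\varphi &&\mbox{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $f\ge0$. Here $\sigma_k$ is the $k$-th elementary symmetric function of a
vector, or of the eigenvalues of a symmetric matrix. We call $\Omega$ uniformly
convex if it is convex and the principal curvatures of $\partial\Omega$ have a
positive lower bound.

The equation degenerates where $f$ vanishes, so one looks for second order
estimates that do not involve $\inf_\Omega f$. For admissible solutions, such
estimates were obtained by Krylov \cite{Krylov} when
$f^{1/k}\in C^{1,1}(\ol\Omega)$. Ivochkina-Trudinger-Wang \cite{ITW} gave
another proof, and asked whether it is enough to assume
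\begin{equation}
\label{cond}
g:=f^{1/(k-1)}\in C^{1,1}(\ol\Omega).
\end{equation}
The exponent in \eqref{cond} cannot be improved \cite{Wang,DPZ}. For the
Monge-Amp\`ere equation, $k=n$, the estimate under \eqref{cond} is due to Guan
\cite{Guan} for zero boundary values and to Guan-Trudinger-Wang \cite{GTW} in
general. For $k<n$, Dong \cite{Dong} treated zero boundary values, and
Jiao-Wang \cite{JW} extended the method of \cite{GTW} to convex solutions with
general boundary values. More recently, Lyu used the method of \cite{ITW} to
treat admissible solutions under additional hypotheses \cite{Lyu1}, and settled
the case $k=2$ of the question by way of a semiconvexity estimate \cite{Lyu2}.

Our purpose is to give a simple proof of the two main theorems of \cite{JW}.
The first is the boundary estimate. It is stated there for $f>0$ in $\Omega$,
and we allow $f\ge0$.

\begin{theorem}
\label{thm1}
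Let $\Omega$ be uniformly convex, $\partial\Omega\in C^{3,1}$ and
$\varphi\in C^{3,1}(\partial\Omega)$, and let $f\ge0$ satisfy \eqref{cond}. If
$u\in C^3(\Omega)\cap C^2(\ol\Omega)$ is a convex solution of \eqref{eq}, then
\[
\max_{\partial\Omega}|D^2u|\le C,
\]
where $C$ depends only on $n$, $k$, $\Omega$ and upper bounds for
$|\varphi|_{C^{3,1}(\partial\Omega)}$ and $|g|_{C^{1,1}(\ol\Omega)}$.
\end{theorem}

As in \cite{GTW,JW}, we derive the bound for the double normal derivative from
two inequalities. Let the origin be a boundary point with interior normal $e_n$,
and let the tangential block of $D^2u(0)$ be diagonal, with entries
$b=(b_1,\ldots,b_{n-1})$. The inequalities are
\begin{equation}
\label{two}
f(0)\le C\sigma_{k-1}(b),\qquad
u_{\alpha n}(0)^2\le Cb_\alpha\quad(1\le\alpha\le n-1).
\end{equation}
The difficulty lies in the second. In \cite{GTW,JW} the mixed derivatives are
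estimated by induction on $\alpha$. Each step of the induction needs a lower
bound for $u$ on the sides of an anisotropic box, barriers at all nearby
boundary points, and a gradient estimate in the box. Only then can a barrier be
applied to a tangential derivative of $u$.

We need none of these steps. The new idea is to differentiate $u$ along a field
$X=p(x)-x$, where $p$ is an affine map into the plane spanned by $e_\alpha$ and
$e_n$. This field is tangential at the origin and points into $\Omega$ at nearby
boundary points. By convexity, $Xu\le u(p)-u$, and the size of $u$ in that plane
is governed by $b_\alpha$ alone. Moreover, $p$ stretches the normal direction.
This puts a positive multiple of $f$ into the linearized equation for $Xu$,
which absorbs the errors. So the barrier does not involve the other $b_\beta$,
and each $\alpha$ is treated separately. Even for $k=n$ this shortens the proof
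in \cite{GTW}. The result is also slightly sharper than
\cite[Lemma 6.1]{JW}, which gives
$u_{\alpha n}(0)^2\le C\max\{b_\alpha,b_{n-k+1}\}$ when
$b_1\le\cdots\le b_{n-1}$.

The second theorem is the global estimate. Approximating $f$ by positive
functions need not preserve the convexity of the solution, as noted in
\cite{Lyu1}, so we work with $f\ge0$ throughout.

\begin{theorem}
\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, if also $u\in C^4(\Omega)$, then
$|u|_{C^{1,1}(\ol\Omega)}\le C$, where $C$ depends on the same quantities.
\end{theorem}

Section 2 fixes the notation and bounds the gradient. Section 3, which is needed
only for Theorem \ref{thm2}, reduces the second order estimate to the boundary.
Section 4 records what the nonnegativity of the data implies near a boundary
point. The two inequalities in \eqref{two} are proved in Sections 5 and 6. The
arguments of Sections 2--5 are variants of known ones, included to make the
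proof complete. The new argument is in Section 6.

\section{$C^1$ estimates}

From now on the hypotheses of Theorem \ref{thm1} are in force, and $C$, $c$
denote positive constants with the dependence stated there. Greek indices run
from $1$ to $n-1$, and $x=(x',x_n)$. We use three classical facts. First,
$\sigma_k$ is nondecreasing on nonnegative definite matrices. Second, on such
matrices Maclaurin's inequality $\sigma_k^{1-1/k}\le C\sigma_{k-1}$ holds.
Third, for $m=0,1$ the function $G=(\sigma_k/\sigma_m)^{1/(k-m)}$, where
$\sigma_0=1$, is concave on positive definite matrices; see \cite{ML} and
\cite[Section 3]{CNS}. Since $G$ is homogeneous of degree one, its derivatives
$G^{ij}=\partial G/\partial H_{ij}$ satisfy
\begin{equation}
\label{concave}
G^{ij}(H)N_{ij}\ge G(N)\qquad\mbox{for all }H>0,\ N>0.
\end{equation}

Given a point of $\partial\Omega$, we take it as the origin, with interior
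normal $e_n$. By uniform convexity, $\Omega$ lies in a ball of controlled radius
tangent to $\partial\Omega$ at the origin. Hence
\begin{equation}
\label{ball}
|x|^2\le Cx_n\quad\mbox{on }\ol\Omega.
\end{equation}

\begin{lemma}
\label{C1}
We have $|u|_{C^1(\ol\Omega)}\le C$.
\end{lemma}

\begin{proof}
Let $\ell(x)=\varphi(0)+\nabla\varphi(0)\cdot x'$, where $\nabla$ is the
tangential gradient. Then $|\varphi-\ell|\le C|x|^2\le Cx_n$ on
$\partial\Omega$. By convexity, $u\le\ell+Cx_n$ in $\Omega$. Choose $A>0$ with
$\sigma_k(2AI)>\sup f$, and then $B$ so large that
$\ul u=\ell+A|x|^2-Bx_n\le u$ on $\partial\Omega$. At an interior maximum of
$\ul u-u$ we would have $D^2u\ge2AI$, contrary to \eqref{eq}. So $\ul u\le u$ in
$\Omega$. Both bounds are equalities at the origin, and therefore
$|Du(0)|\le C$. Finally, for a convex function $|Du|$ is largest on the
boundary.
\end{proof}

\section{The maximum principle for second order derivatives}

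The following is the convex case of \cite[Proposition 3.1]{JW}. We use the same
kind of test function, and the concavity on which \cite[Lemma 3.2]{GLL} rests.
Together with Lemma \ref{C1}, it shows that Theorem \ref{thm2} follows from
Theorem \ref{thm1}.

\begin{proposition}
\label{global}
If $u\in C^4(\Omega)$, then
$\max_{\ol\Omega}\Delta u\le C+\max_{\partial\Omega}\Delta u$.
\end{proposition}

\begin{proof}
Put $z=\Delta u$ and suppose that $z+|x|^2$ has its maximum at $x_0\in\Omega$.
At this point $|Dz|\le C$ and $D^2z\le-2I$. If $u_{\eta\eta}(x_0)=0$ for a unit
vector $\eta$, then $x_0$ is a minimum point of $u_{\eta\eta}$, and so
$z_{\eta\eta}=\Delta u_{\eta\eta}\ge0$ there. This is impossible. Thus $D^2u>0$
near $x_0$, and $g$ is of class $C^2$ there.

Let $a=1/(k-1)$ and $G=(\sigma_k/\sigma_1)^a$, so that $G(D^2u)=gz^{-a}$. Take
the Laplacian of this equation at $x_0$. By \eqref{concave}, the concavity of
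$G$ and $\Delta z\le0$,
\[
\begin{aligned}
-2G(I)\ge G^{ij}z_{ij}\ge\Delta(gz^{-a})
&\ge z^{-a}\Delta g-2az^{-a-1}Dg\cdot Dz\\
&\ge-Cz^{-a}-Cz^{-a-1}.
\end{aligned}
\]
Hence $z(x_0)\le C$.
\end{proof}

\section{Estimates near a boundary point}

There is $r_0>0$, depending only on $\Omega$, such that in the ball $B_{r_0}$
the set $\ol\Omega$ is given by $x_n\ge\rho(x')$. Here $\rho$ is convex on
$\{|x'|\le r_0\}$, $\rho(0)=0$, $D\rho(0)=0$ and $|\rho|_{C^{3,1}}\le C$. We
write
\[
\omega_h=\Omega\cap\{x_n<h\}.
\]
By \eqref{ball} we can fix $h_0\in(0,1)$, depending only on $\Omega$, such that
$\ol\omega_{h_0}\subset B_{r_0/2}$ and $h_0+\sqrt{h_0}<r_0$.

Subtracting the tangent plane at the origin from $u$, we may assume that
\[
u\ge0,\qquad u(0)=0,\qquad Du(0)=0.
\]
By Lemma \ref{C1}, the function $\phi(x')=u(x',\rho(x'))\ge0$ still satisfies
$|\phi|_{C^{3,1}}\le C$. After a rotation of $x'$,
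\[
u_{\alpha\beta}(0)=\phi_{\alpha\beta}(0)=b_\alpha\delta_{\alpha\beta},
\qquad 0\le b_\alpha\le C.
\]
Put $Q(x')=\sum b_\beta x_\beta^2$, and let $P$ be the cubic form in the Taylor
expansion
\[
\phi=\tfrac12Q+P+O(|x'|^4).
\]
As in \cite{GTW,JW}, the sign of $\phi$ restricts $P$. From
$\phi(\pm2x')\ge0$ we get
\begin{equation}
\label{cubic}
|P|\le\tfrac14Q+C|x'|^4
\end{equation}
for $|x'|\le r_0/2$. For larger $|x'|$ this is trivial, so \eqref{cubic} holds
on $\mathbb{R}^{n-1}$. Consequently
\begin{equation}
\label{phi}
\tfrac14Q-Cx_n^2\le\phi\le Q+Cx_n^2
\quad\mbox{on }\partial\Omega\cap\ol\omega_{h_0}.
\end{equation}

\begin{lemma}
For each $\alpha$ and each $0<h\le h_0$,
\begin{align}
\label{upper}
u&\le\sum_{\beta\ne\alpha}b_\beta x_\beta^2+C(b_\alpha+x_n)x_n
&&\mbox{in }\ol\omega_{h_0},\\
\label{dphi}
\sqrt h\,|\phi_\alpha-b_\alpha x_\alpha|
&\le C\phi+C(b_\alpha+h)x_n
&&\mbox{on }\partial\Omega\cap\ol\omega_h.
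\end{align}
\end{lemma}

\begin{proof}
At the endpoints of the chord of $\ol\Omega$ through $x$ parallel to $e_\alpha$,
the inequality \eqref{upper} follows from \eqref{phi} and \eqref{ball}. Its
right hand side is constant on the chord and $u$ is convex, so it holds at $x$.

Since $P$ is a cubic form,
$2DP(y)\cdot\zeta=P(y+\zeta)-P(y-\zeta)-2P(\zeta)$. Taking
$\zeta=\sqrt h\,e_\alpha$ and using \eqref{cubic}, we find for $|y|=\sqrt h$
that
\[
\sqrt h\,|P_\alpha(y)|\le CQ(y)+C(b_\alpha+h)|y|^2.
\]
Both sides are homogeneous of degree two in $y$, so this holds for all $y$. Now
\eqref{dphi} follows from
$\phi_\alpha-b_\alpha x_\alpha=P_\alpha+O(|x'|^3)$, \eqref{phi} and
\eqref{ball}.
\end{proof}

Next we need a one-sided form of Glaeser's inequality \cite{Glaeser}. Its
tangential and normal cases appear, for instance, in \cite{JW} and \cite{Lyu2}.

\begin{lemma}
\label{glaeser}
If $x\in\ol\omega_{h_0}$ and $\xi\in\mathbb{R}^n$ satisfies
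$\xi_n\ge\xi'\cdot D\rho(x')$, then
\[
\xi\cdot Dg(x)\ge-C|\xi|\sqrt{g(x)}.
\]
\end{lemma}

\begin{proof}
Let $|\xi|=1$. For $0\le s\le c$ we have
$\rho(x'+s\xi')\le x_n+s\xi_n+Cs^2$, so that $x+s\xi+Cs^2e_n\in\ol\Omega$. As
$g\ge0$ at this point, Taylor's formula gives
\[
0\le g(x)+s\,\xi\cdot Dg(x)+Cs^2.
\]
Take for $s$ a small fixed multiple of $\sqrt{g(x)}$, or let $s\to0$ if
$g(x)=0$.
\end{proof}

\section{A lower bound for the tangential derivatives}

The first inequality in \eqref{two} is \cite[Lemma 3.1]{GTW} for $k=n$, and
\cite[Lemma 5.1]{JW} in general. For convex solutions it follows from a
comparison with a quadratic polynomial, in the spirit of \cite{GTW}.

\begin{lemma}
\label{lower}
We have $f(0)\le C\sigma_{k-1}(b)$.
\end{lemma}

\begin{proof}
We may assume $g(0)>0$. Lemma \ref{glaeser} at the origin, with
$\xi=x\in\ol\Omega$, gives
\[
g(x)\ge g(0)-C|x|\sqrt{g(0)}-C|x|^2.
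\]
By \eqref{ball}, we have $g\ge g(0)/2$ in $\omega_h$, where $h=cg(0)\le h_0$
with $c$ small. If $b_\alpha\ge h$ for all $\alpha$, then
$\sigma_{k-1}(b)\ge h^{k-1}$ and we are done.

Otherwise \eqref{upper} gives $u\le Q+Ch^2$ on $\ol\Omega\cap\{x_n=h\}$. On the
rest of $\partial\omega_h$ we have $u\le Q+Cx_n^2$ and $x_n\le C|x'|^2$. Hence
there is a constant $A\le C$ such that, for every $0<\delta<h$,
\[
u\le v:=Q(x')+Ax_n^2+\delta(A|x'|^2-x_n)\quad\mbox{on }\partial\omega_h.
\]
But $v(0,x_n)<0\le u(0,x_n)$ for small $x_n>0$. So $u-v$ has an interior maximum
in $\omega_h$. There $0\le D^2u\le D^2v$, and thus
$2^{1-k}f(0)\le\sigma_k(D^2v)$. Letting $\delta\to0$ and recalling that
$0\le b_\alpha\le C$, we obtain
\[
2^{1-k}f(0)\le2^k\big(A\sigma_{k-1}(b)+\sigma_k(b)\big)\le C\sigma_{k-1}(b).
\qedhere
\]
\end{proof}

\section{Estimates for mixed and double normal derivatives}

Write $H=D^2u$, $S^{ij}=\partial\sigma_k(H)/\partial H_{ij}$, $S=(S^{ij})$ and
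$L=S^{ij}\partial_i\partial_j$. We denote by $\sigma_{m;i}$ the function
$\sigma_m$ with the $i$-th variable omitted.

\begin{lemma}
\label{algebra}
At a point where $H>0$ we have $S>0$, and for every $h>0$,
\begin{gather}
\label{A1}
|(SH)_{ij}|\le f,\qquad \operatorname{tr}(SH)=kf,\qquad
(SH)_{nn}\ge f-CS^{nn},\\
\label{A2}
E:=h\sum_{\beta}S^{\beta\beta}+S^{nn}\ge(hf)^{1-1/k}.
\end{gather}
\end{lemma}

\begin{proof}
Let $\lambda$ be the vector of eigenvalues of $H$. In an orthonormal eigenbasis,
$S$ is diagonal with entries $\sigma_{k-1;i}(\lambda)>0$. The eigenvalues
$\lambda_i\sigma_{k-1;i}(\lambda)$ of the symmetric matrix $SH$ lie in $[0,f]$,
and their sum is $kf$. This gives the first two assertions of \eqref{A1}.

Let $H'=(u_{\alpha\beta})$. Since $\sigma_k(H)$ is the sum of the principal
$k\times k$ minors of $H$, expansion along the last row gives
\[
(SH)_{nn}=f-\sigma_k(H'),\qquad S^{nn}=\sigma_{k-1}(H'),
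\]
where $\sigma_k(H')=0$ if $k=n$. In particular $\sigma_k(H')\le f$. By
Maclaurin's inequality,
\[
\sigma_k(H')\le f^{1/k}\sigma_k(H')^{1-1/k}\le CS^{nn},
\]
which completes \eqref{A1}. For \eqref{A2}, apply \eqref{concave} to
$G=\sigma_k^{1/k}$ and $N=\operatorname{diag}(h,\ldots,h,1)$, noting that
$\sigma_k(N)\ge h^{k-1}$.
\end{proof}

\begin{proposition}
\label{mixed}
We have $u_{\alpha n}(0)^2\le Cb_\alpha$ for every $\alpha$.
\end{proposition}

\begin{proof}
If $b_\alpha=0$, this follows from $D^2u(0)\ge0$. Otherwise let $h=cb_\alpha$,
with $c$ so small that $(k+2)h\le h_0$. Let $t=\pm\epsilon\sqrt h$, where
$\epsilon\in(0,1)$ is a small constant. The constants $C$ below do not depend on
$\epsilon$ until the last line. With
$\mu(x')=\sum_\beta\rho_{\alpha\beta}(0)x_\beta$, define
\[
p(x)=te_\alpha+\big((k+1)x_n+t\mu(x')\big)e_n,\qquad X=p(x)-x,
\]
and write $Xu=X\cdot Du$. The part $t(e_\alpha+\mu e_n)$ of $X$ is an
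approximately tangential field of the kind used in \cite{CNS}.

In terms of the exactly tangential field $\tau=e_\alpha+\rho_\alpha(x')e_n$, we
have
\begin{equation}
\label{split}
X=t\tau+q-x,\qquad q=\big((k+1)x_n+t(\mu-\rho_\alpha)\big)e_n.
\end{equation}
By \eqref{ball}, in $\ol\omega_h$ we have $|X|\le C\sqrt h$,
$|\mu|\le C\sqrt h$ and $|\mu-\rho_\alpha|\le Cx_n$. Also
$\rho(te_\alpha)\le C\epsilon^2h$. So for small $\epsilon$,
\begin{equation}
\label{inside}
\begin{aligned}
kx_n&\le q_n\le(k+2)x_n&&\mbox{in }\ol\omega_h,\\
\rho(p')\le h&\le p_n\le(k+2)h&&\mbox{on }\ol\omega_h\cap\{x_n=h\}.
\end{aligned}
\end{equation}
On these two sets, respectively, $q$ and $p$ are thus points of
$\ol\omega_{h_0}$ in the plane spanned by $e_\alpha$ and $e_n$. By
\eqref{upper}, they satisfy $u(q)\le Chx_n$ and $u(p)\le Ch^2$.

\medskip
\textbf{Step 1.} We show that
\begin{equation}
\label{bdry}
Xu-tb_\alpha x_\alpha\le Chx_n\quad\mbox{on }\partial\omega_h.
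\end{equation}
On the part where $x_n=h$, convexity gives $Xu\le u(p)-u\le Ch^2$, and
$|tb_\alpha x_\alpha|\le Ch^2$ by \eqref{ball}. On
$\partial\Omega\cap\ol\omega_h$ we have $\tau\cdot Du=\phi_\alpha$ and, by
convexity, $(q-x)\cdot Du\le u(q)-\phi$. Hence \eqref{split} and \eqref{dphi}
give
\[
Xu-tb_\alpha x_\alpha
\le\epsilon\sqrt h\,|\phi_\alpha-b_\alpha x_\alpha|-\phi+Chx_n
\le(C\epsilon-1)\phi+Chx_n.
\]
Since $\phi\ge0$, this proves \eqref{bdry} for small $\epsilon$.

\medskip
\textbf{Step 2.} We show that, at the points of $\omega_h$ where $H>0$,
\begin{equation}
\label{sub}
L(Xu)\ge-CE.
\end{equation}
Since $X$ is affine, differentiating \eqref{eq} and using \eqref{A1} gives, for
small $\epsilon$,
\[
\begin{aligned}
L(Xu)&=Xf+2\sum_{i,j}(\partial_iX_j)(SH)_{ij}\\
&=Xf-2kf+2(k+1)(SH)_{nn}+2t\sum_\beta\rho_{\alpha\beta}(0)(SH)_{\beta n}\\
&\ge Xf+f-CS^{nn}.
\end{aligned}
\]
By \eqref{split}, \eqref{inside} and the convexity of $\rho$,
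\[
X_n-X'\cdot D\rho=q_n-x_n+x'\cdot D\rho\ge0.
\]
So Lemma \ref{glaeser} applies, and $Xg\ge-C\sqrt{hg}$. Note that $g>0$ because
$H>0$. Since $1/2\le1-1/k$, Young's inequality gives
\[
-Xf\le Cf\Big(\frac hg\Big)^{1/2}
\le f+Cf\Big(\frac hg\Big)^{1-1/k}=f+C(hf)^{1-1/k}.
\]
Now \eqref{sub} follows from \eqref{A2}. We fix $\epsilon$ at this point.

\medskip
\textbf{Step 3.} Consider the function
\[
w=Xu-tb_\alpha x_\alpha+A(h|x'|^2+x_n^2)-Bhx_n,
\]
which belongs to $C^2(\omega_h)\cap C^1(\ol\omega_h)$. As
$L(h|x'|^2+x_n^2)=2E$, by \eqref{sub} we can fix $A>0$ so that $Lw>0$ wherever
$H>0$. By \eqref{bdry} and \eqref{ball}, we can then fix $B$ so that $w\le0$ on
$\partial\omega_h$. Both $A$ and $B$ depend only on the data.

The function $w$ has no interior maximum. This is clear at a point where $H>0$.
At any other point, $H\eta=0$ for some unit vector $\eta$. The nonnegative
function $u_{\eta\eta}$ has a minimum there, so
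\[
(Xu)_{\eta\eta}=X\cdot Du_{\eta\eta}+2(\partial_\eta X)\cdot H\eta=0,
\]
and therefore $w_{\eta\eta}>0$. It follows that $w\le0$ in $\ol\omega_h$. Since
$X(0)=te_\alpha$ and $Du(0)=0$, we have $w(0)=0$ and
\[
0\ge w_n(0)=tu_{\alpha n}(0)-Bh.
\]
Both signs of $t$ are allowed, so
$|u_{\alpha n}(0)|\le B\sqrt h/\epsilon\le C\sqrt{b_\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $D^2u(0)\ge0$ and $b_\alpha\le C$, it is enough to bound $u_{nn}(0)$ from
above. If some $b_\alpha$ vanishes, then \eqref{upper} gives
$u(0,x_n)\le Cx_n^2$, and so $u_{nn}(0)\le C$. Otherwise $\sigma_{k-1}(b)>0$.
The equation at the origin reads
\[
\sigma_{k-1}(b)\,u_{nn}(0)
=f(0)-\sigma_k(b)+\sum_\alpha u_{\alpha n}(0)^2\,\sigma_{k-2;\alpha}(b).
\]
We have $\sigma_k(b)\ge0$ and
$\sum_\alpha b_\alpha\sigma_{k-2;\alpha}(b)=(k-1)\sigma_{k-1}(b)$. By Lemma
\ref{lower} and Proposition \ref{mixed}, the right hand side is therefore at
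most $C\sigma_{k-1}(b)$. Hence $u_{nn}(0)\le C$.
\end{proof}

\end{document}
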